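\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dl}{\delta\log}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Trop}{Trop}

\title{The Grassmannians $\Gr(3,9)$ and $\Gr(4,8)$ are sch\"on}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that all initial degenerations of the open Grassmannians $\Gr^\circ(3,9)$ and $\Gr^\circ(4,8)$ are smooth. This answers a question of Corey and Luber in its two smallest cases. As an application, we obtain simple normal crossings log minimal models of the moduli spaces of nine lines in $\PP^2$ and of eight planes in $\PP^3$.

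\smallskip
\noindent\textbf{Keywords}: Grassmannians, initial degenerations, matroids, incidence theorems.

\smallskip
\noindent\textbf{Mathematics Subject Classification}: 14T90 (primary), 14M15, 52B40 (secondary).
\end{abstract}

\maketitle

\section{Introduction}

The open Grassmannian $\Gr^\circ(d,n)$ parameterizes the $d$-dimensional subspaces of $\CC^n$ whose Pl\"ucker coordinates are all nonzero. It is a closed subvariety of an algebraic torus, and its quotient $X(d,n)$ by the diagonal torus $H\subset\mathrm{PGL}(n)$ is the moduli space of $n$ hyperplanes in $\PP^{d-1}$ in general position. A subvariety of a torus is \emph{sch\"on} if all of its initial degenerations are smooth \cite{Tevelev}, \cite[Proposition~3.9]{HelmKatz}. When this holds, tropical geometry produces compactifications with toroidal singularities, as it does for $X(2,n)=M_{0,n}$.

We study the question of which Grassmannians are sch\"on. By duality we may assume that $d\le n/2$. The answer is positive for $d\le2$ by Tevelev \cite{Tevelev}, for $(d,n)=(3,6)$ by Luxton \cite{Luxton}, for $(3,7)$ by Corey \cite{Corey}, and for $(3,8)$ by Corey and Luber \cite{CL1}. The last two proofs embed each initial degeneration into Lafforgue's inverse limit of matroid strata \cite{Lafforgue} and show that this limit is smooth of the right dimension. For $(3,8)$ this takes a computer verification of $57\,344$ cases. In the other direction, Corey and Luber prove that $\Gr^\circ(d,n)$ is not sch\"on for all but finitely many pairs with $d\geq 3$, and they ask about the $18$ pairs left undecided \cite[Question~1.5]{CL2}.

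The smallest of these are $(3,9)$ and $(4,8)$, and they behave differently from the known cases. For $(3,9)$ the inverse limit can have excess dimension \cite[Example~8.2]{Corey}. For both pairs, Keel and Tevelev show that the normalized Chow quotient, with its boundary, is not log canonical \cite{KT}. Nevertheless, we prove the following.

\begin{theorem}\label{thm:main}
The initial degenerations of $\Gr^\circ(3,9)$ and $\Gr^\circ(4,8)$ are smooth.
\end{theorem}

Together with the earlier results, this shows that $\Gr^\circ(d,n)$ is sch\"on whenever $(d-2)(n-d-2)\le4$, and in particular for all $n\le8$. To our knowledge, no case with $4\le d\le n-4$ was previously known to be sch\"on. We do not decide the other pairs in the question.

Here is a summary of the proof. We work locally on an initial degeneration and use one cell of the corresponding matroid subdivision, namely a cell containing the center of the hypersimplex. The matroid of this cell has only small flats. From its nonbases we build a formal polydisc on which most Pl\"ucker coordinates have constant valuation. The remaining ones define smooth hypersurfaces, and we determine all linear dependencies among their differentials. Each is accounted for by an incidence theorem: the theorem of Pappus, the bundle theorem, or the theorem of M\"obius on mutually inscribed tetrahedra together with its twisted form. Hence the hypersurfaces meet like a hyperplane arrangement, and smoothness follows. The proof uses no computer calculation and no enumeration of the tropical Grassmannian.

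We conclude with an application to compactifications.

\begin{theorem}\label{thm:compact}
Let $(d,n)$ be $(3,9)$ or $(4,8)$, and let $Y$ be the closure of $X(d,n)$ in the toric variety of any unimodular fan with support $\Trop X(d,n)$. Then $Y$ is smooth and complete, its boundary $\partial Y$ has simple normal crossings, and $K_Y+\partial Y$ is globally generated. In particular, $Y$ has a log crepant birational morphism to the log canonical model of $X(d,n)$.
\end{theorem}

\subsection*{Conventions}
We work over $\CC$ and set $[n]=\{1,\dots,n\}$. We write $I+a$ and $I-a$ for adding and removing an element, and $\one_I$ for the indicator vector of $I$. The Pl\"ucker coordinate of a $d$-subset $I$ is $p_I$ or $p(I)$, and we often do not distinguish $I$ from $p_I$. Two $d$-subsets are \emph{adjacent} if they share exactly $d-1$ elements. A \emph{circuit} of a family of vectors is a minimal dependent subfamily.

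\section{Incidence theorems and stresses}

\subsection{Incidence sets}
An \emph{incidence set} is one of the following families of pairwise nonadjacent subsets.
\begin{itemize}
\item[-] A \emph{Pappus set} consists of nine pairwise nonadjacent triples that form three partitions of $[9]$.
\item[-] A \emph{V\'amos set} consists of the six unions of two blocks of a partition of $[8]$ into pairs.
\item[-] A \emph{M\"obius set} consists of the quadruples $A-a_i+b_i$ and $B-b_i+a_{\tau(i)}$. Here $A=\{a_1,\dots,a_4\}$ and $B=\{b_1,\dots,b_4\}$ partition $[8]$, and $\tau$ is the identity or a product of two disjoint transpositions.
\end{itemize}
The next lemma collects known incidence theorems. The case $\tau\ne\mathrm{id}$ is Glynn's configuration, see \cite[Theorem~5.10]{FP}.

\begin{lemma}\label{lem:incidence}
Let $\cC$ be an incidence set. Consider $n$ vectors in $d$-space over a field, such that every subset adjacent to a member of $\cC$ is a basis. If all but one of the members of $\cC$ are known to be nonbases, then so is the last.
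\end{lemma}

\begin{proof}
For a Pappus set this is the theorem of Pappus. For a V\'amos set we have four lines, no three coplanar, and five of the six pairs meet. Such lines are concurrent.

For a M\"obius set, we may assume by symmetry that all $A-a_i+b_i$ are nonbases. Write $b_j=\sum z_{ij}a_i$, so that $z_{ij}=0$ exactly when $i=j$. The other four members are, up to sign, the cofactors $C_{\tau(j)j}$. If $\tau=\mathrm{id}$, they vanish when the ratios $r_{ijk}=z_{ij}z_{jk}z_{ki}/(z_{ji}z_{kj}z_{ik})$ equal $-1$, and $r_{123}r_{134}=r_{124}r_{234}$. Suppose $\tau=(12)(34)$. All row and column sums of the matrix $(z_{ij}C_{ij})$ are equal, so $z_{12}C_{12}+z_{21}C_{21}=z_{34}C_{34}+z_{43}C_{43}$.
\end{proof}

The \emph{graph} of a family of quadruples joins two of them when they share exactly one element.

\begin{lemma}\label{lem:recognize}
Let $\cC$ be a family of pairwise nonadjacent quadruples in $[8]$.
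\begin{enumerate}
\item If $\cC$ is closed under complements, then it consists of affine planes for some identification $[8]=\mathbb F_2^3$. Its complementary pairs are thus indexed by points of the Fano plane. A line gives a V\'amos set, and the complement of a line gives a M\"obius set.
\item If the graph of $\cC$ is a disjoint union of two $4$-cycles, then $\cC$ is a M\"obius set.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), $\cC$ spans a doubly even binary code, which lies in a copy of the extended Hamming code. The three functionals on a Fano line have a common kernel, whose cosets are the four blocks of a V\'amos set. A M\"obius set with $\tau=\mathrm{id}$ gives four Fano points with sum zero, that is, the complement of a line, and all such complements are equivalent.

For (2), let $I_1,\dots,I_4$ be one of the cycles. Put $I_i\cap I_{i+1}=\{c_i\}$, $P=I_1\cap I_3$ and $P'=I_2\cap I_4$; these sets partition $[8]$. The quadruples meeting every $I_i$ in two elements are $P\cup P'$, its complement, and
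\begin{equation}\label{eq:eight}
\{c_1,c_3,a,a'\},\quad\{c_2,c_4,a,a'\}\qquad(a\in P,\ a'\in P').
\end{equation}
Both $P\cup P'$ and its complement meet each set in \eqref{eq:eight} in two elements. A pairwise nonadjacent subfamily of \eqref{eq:eight} has at most four members, and one with four members is given by two perfect matchings between $P$ and $P'$. It is a $4$-cycle when the matchings differ. So $\cC$ is unique up to relabeling. A M\"obius set with $\tau\ne\mathrm{id}$ has this graph.
\end{proof}

\subsection{Stresses}
Let $v_1,\dots,v_n$ span $V=\CC^d$, let $M$ be their matroid, and let $W\subset\CC^n$ be their space of relations. The cotangent space of $\Gr(d,n)$ at this configuration is $V^*\otimes W$. If $I$ has rank $d-1$, then $dp_I=\ell_I\otimes\omega_I$, where $\ell_I$ is an equation of the span of $I$ and $\omega_I$ is a relation supported on $I$. Borrowing a term from rigidity theory, we call a linear relation among such tensors a \emph{stress}.

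We control stresses by means of the root systems classically attached to point sets \cite{DO}. We use the following standard fact, see \cite[Chapters~V--VI]{Bourbaki}. Suppose that vectors of squared length $2$ in a Euclidean space have nonpositive integer inner products. Then a linearly dependent connected component is an affine Dynkin diagram, and its relation is unique up to scale and has positive coefficients.

\begin{proposition}\label{prop:planar}
Let $Z$ be a set of at most nine distinct points of $\PP^2$. Suppose $\sum\ell_m\otimes\omega_m=0$, where $m$ runs over a nonempty set of lines, $\ell_m$ is an equation of $m$, and $\omega_m$ is a nonzero relation supported on $Z\cap m$. Then $|Z|=9$, no four points of $Z$ are collinear, and the lines $m$ include a Pappus set.
\end{proposition}

\begin{proof}
Each $\omega_m$ involves at least three points, and each of these is involved in at least three of the $\omega_m$. So there are more than three lines. Choose a cubic $F\neq 0$ through $Z$. For a linear form $\ell$ vanishing at $v_a$, define $J_a(\ell)$ by
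\[
\det(\ell,dF(v_a),\phi)=J_a(\ell)\,\phi(v_a)\qquad\text{for all }\phi\in V^*.
\]
The number $c_m=\omega_m(a)J_a(\ell_m)$ does not depend on $a\in Z\cap m$, and it vanishes exactly when $F$ contains $m$. Indeed, it is clearly zero if $F$ contains $m$. Otherwise $m$ has three points, which we may take to be $e_1,e_2,-e_1-e_2$, with $\ell_m=x_3$. Then $F|_m=\kappa x_1x_2(x_1-x_2)$ with $\kappa\neq0$, and $J_a(\ell_m)=-\kappa$ at each point.

Applying $J_a$ to the $a$-th component of the stress gives a nontrivial relation $\sum c_m\one_m=0$. Hence $\sum c_m=0$, and $c$ is a relation among the vectors $\one_m-\frac13\one_{[9]}$. These lie in an $8$-dimensional space and have inner products $|Z\cap m\cap m'|-1$. So the support of $c$ consists of at least two affine diagrams, one of which has rank at most $4$.

The positive relation of an affine diagram covers all nine indices equally. Thus $|Z|=9$, and the sum of its primitive coefficients is divisible by $3$. The diagram of rank at most $4$ is therefore $\tilde A_2$ or $\tilde D_4$. A diagram $\tilde D_4$ consists of one triple and a complete quadrilateral on the other six points. A line orthogonal to it contains two opposite vertices of the quadrilateral, so there are at most three such lines. In either case some diagram is $\tilde A_2$, that is, a triangle of $3$-point lines that partition $Z$.

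It follows that no four points are collinear, and that $Z$ is the base locus of the pencil spanned by $F$ and the triangle. Repeat the argument with a general member of this pencil. Now every $c_m$ is nonzero, so every component is affine. Each line $m$ lies in a member of the pencil, and two lines with no common point in $Z$ lie in the same member. Hence every component is a triangle. Each point is on at least three lines, so there are at least three triangles.
\end{proof}

\begin{proposition}\label{prop:sparse}
Let $(d,n)$ be $(3,9)$ or $(4,8)$, and suppose the nonbases of $M$ are pairwise nonadjacent. Then every circuit of their differentials is an incidence set.
\end{proposition}

\begin{proof}
An incidence set of nonbases has dependent differentials. Otherwise, all but one of its members would vanish at a nearby configuration where the last does not, contrary to Lemma~\ref{lem:incidence}. So it suffices to find an incidence set inside a given circuit $\cC$. For $(3,9)$, use Proposition~\ref{prop:planar}.

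For $(4,8)$, write the stress as $\sum_{I\in\cC}\ell_I\otimes\omega_I=0$, and call a nonbasis \emph{paired} if its complement is a nonbasis. Choose independent quadrics $Q,Q'$ through the eight points, and define $J_a(\ell)$ by
\[
\det(\ell,dQ(v_a),dQ'(v_a),\phi)=J_a(\ell)\,\phi(v_a).
\]
Again $c_I=\omega_I(a)J_a(\ell_I)$ does not depend on $a\in I$. To see this, take $I=\{e_1,e_2,e_3,-e_1-e_2-e_3\}$ and $\ell_I=x_4$. On this plane $Q=\kappa_1x_2x_3+\kappa_2x_1x_3+\kappa_3x_1x_2$ with $\sum\kappa_i=0$, and likewise for $Q'$. At $e_1$ and at $e_2$, which are any two points of $I$, we get $J_a(\ell_I)=\kappa_2\kappa_3'-\kappa_3\kappa_2'$. Thus $c_I=0$ exactly when a nonzero combination of $Q$ and $Q'$ contains the plane of $I$.

Suppose $\cC$ has an unpaired member. No quadric through the eight points contains its plane, so $Q$ and $Q'$ span all such quadrics. Therefore $c_I\ne0$ exactly for the unpaired $I\in\cC$. As before $\sum c_I\one_I=0$, so the vectors $\one_I-\frac12\one_{[8]}$ for unpaired $I\in\cC$ form at least two affine diagrams in a $7$-dimensional space. A diagram $\tilde A_1$ would be paired, and $\tilde A_2$ would cover each point $3/2$ times. So one diagram is a $4$-cycle. Another lies in \eqref{eq:eight}, hence has at most four members and is also a $4$-cycle. They form a M\"obius set.

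Now suppose all members of $\cC$ are paired. By Lemma~\ref{lem:recognize}, the complementary pairs of nonbases form a subset $\Phi$ of the Fano plane. For $a\in[8]$, the equations of the paired nonbases through $a$ realize the restriction of the Fano matroid to $\Phi$. Indeed, three planes indexed by a Fano line share two points, while three other planes cannot share a line because no three points are collinear. In particular, $\Phi$ is not the whole Fano plane.

A stress on paired nonbases is determined by its $a$-th component, for any $a$. To see this, take $a=0\in\mathbb F_2^3$ and suppose a nonzero stress uses only planes $\{\phi=1\}$. At a point $b$ of such a plane, the four functionals with $\psi(b)=1$ form a circuit, so they all occur. Varying $b$ produces all seven functionals, a contradiction.

Let $\Phi_a$ index the members of $\cC$ through $a$. The $a$-th component of our stress is a sum of relations supported on Fano circuits in $\Phi_a$. Each of these is the $a$-th component of a stress on the corresponding V\'amos or M\"obius set. So $\cC$ uses only pairs in $\Phi_a$. Hence $\Phi_a$ does not depend on $a$, and $\cC$ is the union of the pairs in $\Phi_a$. It therefore contains an incidence set.
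\end{proof}

\begin{proposition}\label{prop:five}
Let $M$ be simple of rank $4$ on $[8]$, with no four points collinear and no six coplanar, and suppose $M$ has a $5$-point plane $P$. Let $L$ run over the $3$-point lines, and let $\Pi$ run over the planes that have five points, or four points in general position. The relations $\omega_L$ are linearly independent. If
\[
\sum\ell_\Pi\otimes\omega_\Pi+\sum\lambda_L\otimes\omega_L=0,
\]
where $\omega_\Pi\in W$ is supported on $\Pi$ and $\lambda_L$ vanishes on $L$, then each $\omega_\Pi$ is a combination of the $\omega_L$ with $L\subset\Pi$.
\end{proposition}

\begin{proof}
A line $L$ lies in at most two $5$-point planes, each containing at most one other such line. So $L$ has a point on no other $3$-point line, which proves the first claim.

Let $C=[8]\setminus P$. Each $\Pi\ne P$, and each $L\not\subset P$, contains at least two of the three points of $C$. For each pair in $C$, choose a nonzero combination of the two vectors that lies in the plane of $P$, and call these $o_1,o_2,o_3$. Then $W$ is the space of relations on $P\cup\{o_1,o_2,o_3\}$ modulo one relation $\omega_0$, whose support is $\{o_1,o_2,o_3\}$. Lift each $\omega_\Pi$ and $\omega_L$ using only the $o_i$ that come from pairs in $\Pi$ or $L$, and restrict the linear forms to $P$. The sum becomes $\lambda_0\otimes\omega_0$, and its $o_i$-component shows that $\lambda_0(o_i)=0$.

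After identifying proportional vectors, we have a stress on at most eight points of a plane. By Proposition~\ref{prop:planar}, the terms belonging to each line sum to zero. Fix $\Pi\ne P$ and let $m$ be its intersection with the plane of $P$. No other $\Pi'\ne P$ contains $m$, since $\Pi$ and $\Pi'$ share a point of $C$. Lines $L\not\subset P$ contribute nothing after the identification. So the lift of $\omega_\Pi$ is a combination of $\omega_0$, the $\omega_L$ with $L\subset m$, and relations between proportional vectors on $m$. If $o_i\in m$, then $\Pi$ contains one point of the corresponding pair, hence both. Thus a relation of the last kind is a multiple of some $\omega_L$ with $L\subset\Pi$. This proves the claim for $\Pi\ne P$.

The stress now reads $\ell_P\otimes\omega_P+\sum\lambda'_L\otimes\omega_L=0$, with $\lambda'_L$ vanishing on $L$. So $\omega_P=\sum c_L\omega_L$ with $\lambda'_L=-c_L\ell_P$, and $c_L\ne0$ forces $L\subset P$.
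\end{proof}

\section{Charts on initial degenerations}

\subsection{Local rings}\label{sec:local}
See \cite{MS} for background on initial degenerations. Let $R=\CC[\![t]\!]$, and let $K$ be its fraction field with the $t$-adic absolute value. Let $G$ be the affine cone over $\Gr(d,n)$ without its vertex, let $G^\circ$ be the cone over $\Gr^\circ(d,n)$, and set $N=\dim G$. It suffices to prove that $\init_wG^\circ\cong\init_w\Gr^\circ(d,n)\times\mathbb G_m$ is smooth for integral $w\in\Trop G^\circ$.

The closure of $t^{-w}G^\circ_K$ in the torus over $R$ is flat, and its special fiber $\init_wG^\circ$ has pure dimension $N$. Fix a closed point $\zeta$ of this fiber. After replacing $t$ by a root and $w$ by a multiple, there is a section through $\zeta$. This is a point $q\in G^\circ(K)$ with valuations $w$ and leading coefficients $\zeta$. For a function $f$ we write $|f|=|f(q)|$, and $f\approx g$ means $|f-g|<|f|$.

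Let $\cA$ be the completed local ring of the family at $\zeta$. It has no $t$-torsion, and it is topologically generated over $R$ by the elements $p_I/p_I(q)-1$. To prove that $\zeta$ is a smooth point, it is enough to find $N$ generators. We may permute or rescale the $n$ vectors of $q$, dualize, and take further roots of $t$.

The vector $w$ induces a subdivision of the hypersimplex into matroid polytopes \cite[Proposition~2.2]{Speyer}. Let $M$ be the matroid of a cell. After rescaling, $|p_I|\le1$ for all $I$, with equality exactly for the bases of $M$. So $q$ reduces to a realization $\bar q=(v_1,\dots,v_n)$ of $M$. This is the image of $\zeta$ under Corey's morphism from the initial degeneration to the stratum of $M$ \cite[\S3]{Corey}. From now on, bases and nonbases are those of $M$. Let $\cO$ be the completed local ring of $G_R$ at $\bar q$. There is a local homomorphism $\cO\to\cA$. We write $f\doteq g+h$ for an equation that holds after multiplying its terms by units of $\cO$.

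\subsection{A smoothness criterion}
A \emph{chart} consists of a presentation $\cO=R[\![y_1,\dots,y_N]\!]$ and nonzero $\rho_k\in R$ such that each $u_k=(y_k-y_k(q))/\rho_k$ lies in the maximal ideal of $\cA$. It gives a factorization
\[
\cO\longrightarrow\cB=R[\![u_1,\dots,u_N]\!]\longrightarrow\cA .
\]
We call $|\rho_k|$ the \emph{radius} of $y_k$. The \emph{trivial chart} has all $\rho_k=1$.

The Gauss norm $\|\cdot\|$ on $\cB[1/t]$ is multiplicative, and $|f|\le\|f\|$. Call $f\ne0$ \emph{steady} if equality holds, that is, if $f$ is a scalar times a unit of $\cB$. Factors of a steady element are steady. Let $\Omega=\bigoplus\CC\,\delta u_k$ be the cotangent space of $\cB/t\cB$, and write $\delta f\in\Omega$ for the differential of $f\in\cB$. For steady $f$, set $\dl f=\delta(f/f(q))$.

The next criterion adapts the greedy basis description of initial degenerations of linear spaces, see \cite{AK}.

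\begin{proposition}\label{prop:criterion}
Suppose each $p_I$ that is not steady is a scalar multiple of an element $g_I$ of the maximal ideal of $\cB$. Suppose that, in some quotient space of $\Omega$, every circuit of the $\delta g_I$ is an incidence set. Then $\init_wG^\circ$ is smooth at $\zeta$.
\end{proposition}

\begin{proof}
Consider the matroid of the $\delta g_I$ in the given quotient. Let $\cC$ be a circuit and $I\in\cC$. The ring $\cB/(g_J:J\in\cC-I)$ is a power series ring over $R$, so it defines a point of $G$ over its fraction field. If $p_{I'}$ vanishes at this point, then it is not steady and $\delta g_{I'}$ lies in the span of $\cC-I$. So $I'$ lies in the connected component of $\cC$. Two elements of a component lie in a common circuit, so they are nonadjacent. Lemma~\ref{lem:incidence} therefore applies, and $g_I\in(g_J:J\in\cC-I)$.

Choose a basis $S$ of this matroid that minimizes $\prod_{J\in S}|g_J|$. By the above, any other $g_I$ is a $\cB$-linear combination of those $g_J$, $J\in S$, with $|g_J|\le|g_I|$. So $p_I/p_I(q)$ is a $\cB$-linear combination of the $p_J/p_J(q)$ with $J\in S$. Complete the $g_J$, $J\in S$, to a system of $N$ generators of $\cB$ over $R$. Replacing each of these $g_J$ by $p_J/p_J(q)-1$ gives $N$ generators of $\cA$.
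\end{proof}

\subsection{Adapted charts}
Let $\mathfrak a\subset\cO$ be the ideal generated by the nonbases. A chart is \emph{adapted} if, for some $r$, the $y_k$ with $k\le r$ are nonbases that generate $\mathfrak a$ and satisfy $|y_k|\le|\rho_k|<1$, and $\rho_k=1$ for $k>r$. We call $y_1,\dots,y_r$ the \emph{coordinates}. A coordinate is \emph{ordinary} if $\rho_k=y_k(q)$, and \emph{special} if $|\rho_k|>|y_k|$. Coordinates are ordinary unless we say otherwise.

To give an adapted chart, we name nonbases that have independent differentials at $\bar q$ and generate $\mathfrak a$ modulo $\mathfrak a^2$. Generation will always be immediate from the relations that we display. In an adapted chart every nonbasis has Gauss norm less than $1$. The span $\Omega_0$ of the $\delta u_k$ with $k>r$ is the cotangent space of the stratum of $M$, and it contains $\delta f$ for all $f\in\cO$. We write $\equiv$ for congruence modulo $\Omega_0$.

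\begin{lemma}\label{lem:reach}
Consider a list of nonbases in which each entry $p$ is an ordinary coordinate, or is an $\cO$-linear combination of terms of the following kinds:
\begin{enumerate}
\item a coordinate of radius at most $|p|$;
\item an earlier entry, or a product of any two entries, of absolute value at most $|p|$.
\end{enumerate}
Then all entries are steady.
\end{lemma}

\begin{proof}
Otherwise, let $\epsilon$ be the largest Gauss norm of an entry that is not steady. If a product of two entries has norm at least $\epsilon$, then both factors have norm greater than $\epsilon$, so the product is steady. By induction along the list, each term in the expression for $p$ has norm at most $|p|$ or less than $\epsilon$. So each entry is steady or has norm less than $\epsilon$, a contradiction.
\end{proof}

We say that the entries of the list are \emph{reached}. An \emph{admissible term} is an earlier entry or a product of two entries. The basic step is as follows. If $p\doteq p'+h$, where $h$ is admissible and $p'$ is already reached with $|p'|\le|p|$, then $p$ is reached. The same holds if $p'$ is a coordinate of radius at most $|p|$. We also use that if an ideal in $\mathfrak a$ has $k$ generators, then any $k$ of its elements with independent differentials generate it.

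A \emph{condition} is a set $\Sigma$ of nonbases together with an identity
\[
\sum_{I\in\Sigma}c_Ip_I=\rho E,\qquad c_I\in\cB^\times,\quad E\in\cB,\quad\rho\in R,\quad|p_I|<|\rho|,
\]
such that all members but one are special coordinates of radius $|\rho|$. These are its \emph{inner coordinates}. Its \emph{covector} is $\delta E$, considered up to a nonzero scalar. Usually $\rho E=m+m'$, where $m,m'$ are steady of absolute value $|\rho|$; the covector is then $\dl(m/m')$. For example, if $p\doteq m+m'$ with $m,m'$ steady, then $p$ is steady or $\{p\}$ is a condition. When there are several such relations, we use one with $|m|$ minimal.

In each adapted chart below, the Pl\"ucker coordinates that are not steady are partitioned into conditions, and \emph{no covector involves an inner coordinate}. Take $g_I=p_I/\rho$. Then a circuit of the $\delta g_I$ is the union of the conditions in a circuit of covectors, and the same holds modulo $\Omega_0$. So it remains to check that these unions are incidence sets.

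We also need to \emph{compare} different identities for one condition. Suppose $m+m'$ is a $\cB$-linear combination of members of $\Sigma$, where $m,m'$ are steady and $|m|\ge|\rho|$. Then $\dl(m/m')$ lies in the span of the $\delta g_I$ with $I\in\Sigma$. If it involves no inner coordinate, it is therefore a multiple of the covector.

\section{Coordinates from Pl\"ucker relations}

In this section we choose coordinates for several recurring families of nonbases. The words smallest and largest refer to absolute values at $q$. In the applications, the relations written with $\doteq$ are three-term Pl\"ucker relations in which the bases have been absorbed into the units.

\subsection{Squares and octahedra}\label{sec:squares}
Suppose nonbases are placed at the vertices of a square or an octahedron, and $p\doteq p'+h$ along each edge, with $h$ admissible. Take a smallest vertex $p_1$ as a coordinate. All vertices are reached, unless $p_1$ and its antipode $p_2$ are strictly smaller than all other vertices.

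In that case, let $p$ be a smallest other vertex, and make $p_1$ special with radius $|p|$. The vertices other than $p_1,p_2$ are reached. The relations $p\doteq p_1+m$ and $p\doteq p_2+m'$ make $\{p_1,p_2\}$ a condition, with covector congruent to $\dl(m/m')$.

\subsection{Pencils}
A \emph{pencil} is a family of nonbases $x(i)$, divided into at least two classes, with the following properties. If $i,j,k$ lie in three classes, then $x(i)\doteq x(j)+x(k)$. If $i,j$ lie in one class and $k$ in another, then $x(i)\doteq x(j)+fx(k)$ for some nonbasis $f$ in the list of Lemma~\ref{lem:reach}. The \emph{size} of the pencil is $\max|x(i)|$.

Two members $x,x'$ from different classes generate all others over $\cO$. So the members smaller than the size lie in one class. The class of a smallest member is reached from that member. Once one class is reached, a single further coordinate reaches the rest, namely a smallest member outside that class. In particular, the pencil is reached from its \emph{standard coordinates}: first a smallest member, and second a member of another class.

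If $x,x'$ are steady members of different classes and $x''$ is a largest member, then
\begin{equation}\label{eq:affine}
\dl x''\equiv c\,\dl x+(1-c)\,\dl x'\qquad\text{for some }c\in\CC.
\end{equation}
Hence, with standard coordinates, $\dl x$ and $\dl x'$ are independent modulo $\Omega_0$ if $x$ is the first coordinate, or if all members have the same absolute value.

A \emph{layered pencil} is an array $x(i,\lambda)$ in which each layer $\lambda$ is a pencil with one-element classes, and $x(i,\lambda)\doteq x(i,\lambda')+h$ with $h$ admissible or zero. Let $\nu$ be the least size of a layer, and call row $i$ \emph{low} if it has an entry of absolute value less than $\nu$. Each layer makes at most one row low.

Suppose at most two rows are low, as happens when there are at most two layers. Take as coordinates smallest entries of two rows, including the low ones. These two rows are reached. In a layer of size $\nu$, the entry of any other row is largest in its layer and smallest in its row. So the whole array is reached.

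If $|x(i,\lambda)|$ has the form $r_ic_\lambda$, we choose the coordinates to be standard coordinates of a smallest layer, and we let $\theta(x)$ be $\dl$ of their ratio. Within this layer, $\dl(x(i)/x(j))$ is congruent to a multiple of $\theta(x)$. The multiple is nonzero if $i\neq j$ and one of the two entries is smallest. We say that a covector \emph{joins} $\theta$ and $\theta'$ if it is congruent to a combination of them with both coefficients nonzero.

\subsection{Linked pencils}
Consider several disjoint pencils with standard coordinates, with one change. A strictly smallest member that forms a class by itself is called \emph{lone}. We make it special, with radius the size of its pencil, and regard it as a one-element condition. All other members are still reached.

A \emph{link} is a condition with covector congruent to $\dl x-\dl x'$, where $x,x'$ lie in different pencils and each is a largest member or an ordinary first coordinate. The links are the edges of a graph on the pencils.

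\begin{lemma}\label{lem:links}
If this graph is a forest, then the covectors of the links and the lone members are independent modulo $\Omega_0$. Suppose instead that the graph is a cycle, and that each pencil has three classes: one for each of its two links, and one consisting of a single member. Then the only possible circuit consists of all the links and all these single members, which must be lone.
\end{lemma}

\begin{proof}
For each pencil, consider the sum of the coefficients of its ordinary coordinates. These functionals kill the lone members. By \eqref{eq:affine}, and its evident analog when one coordinate is lone, they send the links to the incidence vectors of the edges. This proves the first claim, and shows in the second case that a circuit contains all links. If the single member of some pencil is not lone, then the two links have independent components in the coordinates of that pencil, and there is no circuit. If it is lone, these components differ by a nonzero multiple of its covector.
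\end{proof}

\subsection{Bilinear arrays}
Let $A$ be a flat with $d$ elements such that $M|A$ is uniform of rank $d-2$. Assume either that $(d,n)=(3,9)$ and the parallel classes of $M/A$ have at most two elements, or that $(d,n)=(4,8)$ and $M/A$ is uniform. Set $x(a,b)=p(A-a+b)$. Each column $b$ is a pencil with one-element classes. Each row $a$ is a pencil whose classes are the parallel classes of $M/A$; for $d=3$ we assume that its factors $f=p(a',b,b')$ are reached. For $b,b'$ in different classes,
\begin{equation}\label{eq:minor}
p_A\doteq x(a,b)x(a',b')+x(a,b')x(a',b).
\end{equation}

\begin{lemma}\label{lem:array}
There are four coordinates among the $x(a,b)$ such that one of the following holds.
\begin{enumerate}
\item All $x(a,b)$ are reached. Either $p_A$ is steady, or it is a condition whose covector is congruent to a nonzero combination of the four corresponding $\delta u_k$.
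\item We have $d=4$, and four entries $x(a_i,b_i)$ in distinct rows and columns form a condition. The other entries and $p_A$ are steady. The covector lies in $\Omega_0$, and it is the differential of the difference between the cross-ratio of the $a_i$ and that of the $b_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The entries generate an ideal with four generators. Up to scalars $dx(a,b)=\ell_b\otimes\omega_a$, where the $\ell_b$ and the $\omega_a$ span planes. Divide the entries at $q$ by a largest one and reduce modulo $t$. The results are the values $\phi(\ell_b,\omega_a)$ of a nonzero bilinear form. The entries with $\phi\ne0$ are largest, so they are reached from any of the coordinates chosen below.

Suppose $\phi$ is nondegenerate. Its zeros lie in distinct rows and distinct classes. If there are at most three, take a smallest entry for each, and complete with largest entries. If there are four, make three of them special, with radius the largest absolute value, and add a largest entry $x$. Then $x(a_4,b_4)=\sum_{i\le3}c_ix(a_i,b_i)+Ex$, with $c_i\in\cO^\times$ and $E\in\cO$. On the stratum, $E$ is a unit times the determinant of the four tensors $\ell_{b_i}\otimes\omega_{a_i}$. This is a unit times the difference of cross-ratios, since the $\omega_{a_i}$ have the same cross-ratio as the $a_i$. In both cases $p_A$ is steady by \eqref{eq:minor}.

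Suppose $\phi$ is degenerate. Its zeros lie in the union of one row and one class. Treat that class as a layered pencil, add one coordinate to reach that row, and add one entry outside both. If $|x(a,b)|$ has the form $r_ac_b$, make these choices so that the coordinates form a $2\times2$ block through a smallest entry. If $p_A$ is not steady, then the two terms of \eqref{eq:minor} always have equal absolute values, so $|x(a,b)|$ does have this form. Equation~\eqref{eq:minor} for the chosen block gives the covector.
\end{proof}

\section{Initial degenerations of $\Gr^\circ(3,9)$}

Consider the cell containing $(\frac13,\dots,\frac13)$ in its relative interior. A component of rank $r$ of its matroid has $3r$ elements. If there are one or three components, let $M$ be this matroid. If there are two, let $A$ be the component of rank $1$, and let $M$ be the matroid of the adjacent maximal cell in which $A$ has rank $1$. When $M$ is connected, every nonempty proper flat $F\ne A$ satisfies $|F|<3\operatorname{rank}F$. So its lines have at most five elements, and its parallel classes have at most two elements, except for at most one triple point $A$.

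\begin{proposition}\label{prop:39connected}
If $M$ is connected, then $\zeta$ is a smooth point.
\end{proposition}

\begin{proof}
If $M$ is simple with no four points collinear, use the trivial chart and Propositions~\ref{prop:sparse} and~\ref{prop:criterion}. Assume this is not the case.

For a double point $c$, the nonbases $x_c(b)=p(c+b)$ form a pencil whose classes are the lines through $c$. We treat these as linked pencils. For a triple point we use Lemma~\ref{lem:array}. On a line with $k\ge3$ distinct points we choose $k-2$ further coordinates, among the triples of distinct points, as follows.

\emph{No multiple point.} For $k=3$ take the triple. For $k=4$ the triples form a pencil. For $k=5$ they generate an ideal with three generators. Dividing them by a largest one and reducing gives the minors of five distinct points that span a plane. So the triples that are not largest either lie in one $4$-subset, whose pencil we use, or number at most two, and we take them. Complete with largest triples.

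\emph{One multiple point $c$.} For $k=3$ take a smallest $p(a,b,b')$ with $a\in c$, and use $p(a,b,b')\doteq p(a',b,b')+p(a,a',b)$. For $k=4$ the same relation makes the triples a layered pencil, with two layers indexed by $c$.

\emph{Two double points $c,c'$ and a point $b$.} The triples $p(a,a',b)$ with $a\in c$ and $a'\in c'$ form a square whose edge terms are $x_c(b)$ and $x_{c'}(b)$. Apply \S\ref{sec:squares}. Suppose a condition arises. In the relation $x_c(a')\doteq x_c(b)+p(a,a',b)x_c(b'')$, with $b''$ off the line, the last term has Gauss norm less than $|x_c(b)|$. So the members of this class of $x_c$ have equal absolute values and congruent $\dl$, and likewise for $c'$. Hence the condition is a link.

In the pencils of multiple points, the factor $f=p(a,b,b')$ allows two choices of $a$, and at least one is reached. The coordinates have independent differentials. Indeed, after parallel elements are identified, the relations of the $k-2$ coordinates on a line remain independent. By Proposition~\ref{prop:planar}, they cannot occur in a stress. The remaining coordinates involve relations supported on disjoint parallel classes.

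We work modulo $\Omega_0$. The covector of $p_A$, if present, lies in no circuit. A cycle of links uses all nine elements. It consists of three double points $\{a_i,a_i'\}$ and three points $b_i$ on the opposite sides of their triangle. By Lemma~\ref{lem:links}, a circuit consists of the three links and the three lone members $\{a_i,a_i',b_i\}$.

At $q$, write $a_i'=a_i+\sum_{j\ne i}z_{ij}a_j$ and $b_3=a_1+c_3a_2+h_3a_3$, and cyclically. The first lone member gives $z_{13}\approx c_1z_{12}$. Up to smaller terms, the square on the side through $b_3$ has vertices
\[
h_3,\qquad h_3-z_{13},\qquad h_3-c_3z_{23},\qquad h_3-z_{13}-c_3z_{23}.
\]
So $z_{13}\approx\epsilon_3c_3z_{23}$, where $\epsilon_3=-1$ if the link contains $\{a_1,a_2,b_3\}$ and $\epsilon_3=1$ otherwise. Multiplying the cyclic shifts of both equations gives $\epsilon_1\epsilon_2\epsilon_3=1$. Exchanging $a_i$ and $a_i'$ changes two of these signs, so we may assume that all equal $1$. The links then consist of the cyclic shifts of $\{a_1,a_2',b_3\}$ and of $\{a_1',a_2,b_3\}$. Thus the circuit is a Pappus set.
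\end{proof}

For disconnected $M$, the space $V^*\otimes W$ splits into summands indexed by ordered pairs of components. From here on, for such $M$, the coordinates of different families lie in different summands, so their differentials are independent.

\begin{proposition}\label{prop:333}
If $M$ consists of three triple points $A,B,C$, then $\zeta$ is a smooth point.
\end{proposition}

\begin{proof}
Rescale so that $p(a,b,c)\approx1$ for all $a\in A$, $b\in B$, $c\in C$. For each ordering of the three points, set $x_{AC}(a,b)=p(A-a+b)$. With $B=\{b,b',b''\}$ and $a'\ne a$, we have
\begin{align}
x_{AC}(a,b)&\doteq x_{AC}(a,b')+x_{AB}(a,c)\,x_{BC}(b'',a'),\label{eq:333a}\\
p_A&\doteq x_{AB}(a,c)\,x_{AC}(a',b)+x_{AB}(a',c)\,x_{AC}(a,b).\label{eq:333b}
\end{align}
We treat $x_{AC}$ as a layered pencil with layers $b\in B$, unless all three rows are low. In that case the entries smaller than $\nu$ are $x_{AC}(a_i,b_i)$, for some labeling. Make two of them special with radius $\nu$. The six other entries are reached, first along these two rows and then within layers. In \eqref{eq:333a}, one can always choose $c$ and $a'$ so that both factors are reached. If $b_2$ is a smallest layer, its pencil relation and \eqref{eq:333a} make the three entries a condition $\beta_{AC}$, with covector congruent to
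\begin{equation}\label{eq:333c}
\dl\frac{x_{AB}(a_1,c)\,x_{BC}(b_3,a_2)}{x_{AB}(a_3,c)\,x_{BC}(b_1,a_2)}.
\end{equation}

Suppose $\beta_{AC}$ occurs. For $\{i,j,k\}=\{1,2,3\}$ and $a\ne a_i$, the number $|x_{AB}(a_i,c)x_{BC}(b_k,a)|$ is the size of layer $b_j$. Hence $|x_{AB}(a_i,c)|$ and $|x_{BC}(b_i,a)|$ depend only on $i$, and they are proportional. In particular, $\beta_{AB}$ and $\beta_{BC}$ do not occur. Moreover, the analog of \eqref{eq:333a} for $x_{BC}(b_k,\cdot)$ can be taken with a factor $x_{AC}(a_i,b_j)$, which is smaller than $x_{BC}(b_k,\cdot)$. So the layers of $x_{BC}$ have the same leading terms and congruent $\dl$. Since $b_2$ is a smallest layer, one of the rows $1,3$ is smallest. Thus \eqref{eq:333c} joins $\theta(x_{AB})$ and $\theta(x_{BC})$.

In this case $p_A$ is also steady. Indeed, it divides the minor of $x_{AC}$ with rows $a_1,a_2$ and layers $b_1,b_2$, and this minor is steady.

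If $p_A$ is not steady, then the terms of \eqref{eq:333b} always have equal absolute values, and the covector of $p_A$ joins $\theta(x_{AB})$ and $\theta(x_{AC})$. So, modulo $\Omega_0$, the covectors are the edges of a graph in which every vertex has degree at most two. A circuit is a cycle, and it contains some $\beta$, say $\beta_{AC}$. Since $p_A$ is steady, the next edge at $\theta(x_{AB})$ is $\beta_{CB}$, and the one after that is $\beta_{BA}$. No $\theta$ on the cycle vanishes modulo these three dependent covectors.

The three conditions give bijections $A\to B\to C\to A$. Let $\tau$ be the composite. Put $[ij]=p(a_i,a_j,c)$ and $r(a_1,a_2,a_3)=[12]/[23]$, and define $r$ cyclically on $B$ and $C$. With signs, the relations defining $\beta_{AC}$ give
\[
p(a_2,a_3,b_2)\approx[23]\,p(a,b_1,b_2),\qquad
p(a_1,a_2,b_2)\approx[12]\,p(a,b_3,b_2),
\]
and $p(a_1,a_2,b_2)\approx-p(a_2,a_3,b_2)$. Hence $r(a_1,a_2,a_3)\approx r(b_1,b_2,b_3)$. This holds for every ordering of the indices, and by comparison $\dl$ of the quotient is congruent to a multiple of the covector. Going around the cycle, $r$ is $\tau$-invariant to leading order, and $\dl r$ is $\tau$-invariant modulo $\Omega_0$ and the three covectors.

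If $\tau=(12)$, then $[23]\approx[31]$ and $[12]\approx-2[23]$, and $\dl([23]/[31])$ vanishes in the quotient. If $\tau$ is a $3$-cycle, then the three cyclic shifts of $r$ have product $1$, so $|r|=1$ and $3\dl r$ vanishes in the quotient. In both cases the $[ij]$ have equal absolute values, so $\theta(x_{AB})$ vanishes in the quotient, a contradiction. Hence $\tau=\mathrm{id}$. The circuit consists of the triples $A-a_i+b_i$, $B-b_i+c_i$, $C-c_i+a_i$, which form a Pappus set.
\end{proof}

\section{Initial degenerations of $\Gr^\circ(4,8)$}

Let $M$ be the matroid of the cell containing $(\frac12,\dots,\frac12)$ in its relative interior. A component of rank $r$ has $2r$ elements, and its nonempty proper flats $F$ satisfy $|F|<2\operatorname{rank}F$. The sizes of the components are therefore $(8)$, $(4,4)$, $(2,6)$, $(2,2,4)$ or $(2,2,2,2)$.

\subsection{One or two components}

\begin{proposition}\label{prop:8}
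If $M$ is connected, then $\zeta$ is a smooth point.
\end{proposition}

\begin{proof}
The matroid is simple, with no four points collinear and no six coplanar. If it has no $3$-point line and no $5$-point plane, use the trivial chart and Proposition~\ref{prop:sparse}. Otherwise we may assume by duality that it has a $5$-point plane.

For a $3$-point line $L$, the nonbases $x_L(k)=p(L+k)$ form a pencil whose classes are the planes through $L$. We treat these as linked pencils. For a $5$-point plane $P$, the nonbases $p(P-k)$ form a pencil. Each line $L\subset P$ gives a two-element class, shared with $x_L$, and the other classes have one element.

If $P$ contains no line or one line, choose two coordinates or one, respectively, to reach its pencil. If $P$ is the union of two lines $L,L'$ meeting at $a$, the only remaining member is
\[
p(P-a)\doteq x_L(k)+x_{L'}(k').
\]
Here we take the smallest members of the two classes, using the first coordinate in case of a tie. So $p(P-a)$ is steady or is a link. The factor $f$ in the pencil $x_L$ is $p(P-l)$ for any $l\in L$, and we choose $l\ne a$. Finally, take every $4$-point plane in general position as a coordinate. The differentials are independent by Proposition~\ref{prop:five}.

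A line meets at most two others. So a cycle of links consists either of three concurrent lines, or of four lines $\{a_i,b_i,a_{i+1}\}$ with $i\in\mathbb Z/4$, and then there are no other lines. Lemma~\ref{lem:links} gives the only possible circuit modulo $\Omega_0$. If three lines meet at $a$ and $b$ is the remaining point, it is the V\'amos set whose blocks are $\{a,b\}$ and the three pairs $L-a$. In the second case it consists of
\[
\{a_i,a_{i+1},b_i,b_{i+2}\},\qquad\{a_{i-1},a_{i+1},b_{i-1},b_i\}\qquad(i\in\mathbb Z/4).
\]
Its graph is a disjoint union of two $4$-cycles, so it is a M\"obius set.
\end{proof}

\begin{proposition}\label{prop:44}
If the components have sizes $(4,4)$, then $\zeta$ is a smooth point.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:array} to both components $A$ and $B$. The covectors are independent unless case (2) holds for both. The conditions are then $\{A-a_i+b_i\}$ and $\{B-b_i+a_{\tau(i)}\}$ for some permutation $\tau$. Let $\lambda,\mu$ be the cross-ratios of the $a_i$ and the $b_i$. The covectors are $d\lambda-d\mu$ and $d(\phi(\lambda))-d\mu$, where $\phi$ is the fractional linear map induced by $\tau$, and $\phi$ fixes $\lambda(\bar q)$. Since $\phi$ has finite order, its derivative there is $1$ only if $\phi$ is the identity. So a circuit in $\Omega$ is a M\"obius set.
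\end{proof}

\begin{proposition}\label{prop:26}
If the components have sizes $(2,6)$, then $\zeta$ is a smooth point.
\end{proposition}

\begin{proof}
Let the components be $\{a,a'\}$ and $B=[6]$. So $B$ consists of six distinct points of a plane, no four collinear. The nonbases are
\[
x(ij)=p(a,a',i,j),\qquad x^*(ij)=p(B-i-j),\qquad p(J+a),\quad p(J+a'),
\]
where $J$ is a $3$-point line of $B$. For $J=\{i,j,k\}$ and $l\notin J$,
\begin{equation}\label{eq:26}
p(J+a)\doteq p(J+a')+x(ij)\,p(J+l),\qquad x(ij)\doteq x(ik)+p(J+a)\,x(il).
\end{equation}
Take the smaller of $p(J+a)$ and $p(J+a')$ as a coordinate $f_J$. These have independent differentials by Proposition~\ref{prop:planar}. Each condition below is indexed by three disjoint pairs, so the factors in the first relation can be chosen outside the conditions. Thus both $p(J+a)$ and $p(J+a')$ are reached.

The $x(ij)$ generate an ideal with three generators. Dividing them by a largest one and reducing gives $\det(o,v_i,v_j)$ for some point $o$ of the plane. So $x(ij)$ is largest unless the line $ij$ passes through $o$. We choose three coordinates, always completing with largest members.

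Suppose $o\notin B$. If at most two lines spanned by $B$ pass through $o$, take a smallest pair on each. Otherwise there are three, each with two points, say $12,34,56$. Make $x(12),x(34)$ special with radius $|x(13)|$, and write
\[
x(56)=c\,x(12)+c'x(34)+E\,x(13),\qquad c,c'\in\cO^\times,\quad E\in\cO.
\]
This is a condition \emph{of the first kind}. Its covector is $d\Delta\in\Omega_0$, where $\Delta=[123][456]-[124][356]$ is the concurrency determinant, written in the minors of $B$.

Suppose $o=v_1$. The $x(1j)$ form a pencil, of size $\nu$ say. Call a line through $v_1$ low if it contains a pair with $|x(ij)|<\nu$. If at most two lines are low, take smallest pairs on two lines through $v_1$, including the low ones. All pairs are then reached by \eqref{eq:26} and the pencil relations, as for a layered pencil.

At most two $3$-point lines pass through $v_1$, and at most one line has some $|x(1j)|<\nu$. So if three lines are low, we may assume that they are $123,145,16$, with $|x(23)|,|x(45)|,|x(16)|<\nu$. Make $x(23),x(45)$ special with radius $\nu$. The other pairs are reached, and
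\begin{gather*}
x(16)\doteq x(12)+x(14),\\
x(12)\doteq x(23)+p(123+a)\,x(24),\qquad x(14)\doteq x(45)+p(145+a)\,x(24)
\end{gather*}
give a condition \emph{of the second kind}. We have $|p(123+a)|>\nu=|x(12)|$, and likewise for $145$. So by \eqref{eq:26} the covector is congruent to $\dl(f_{123}/f_{145})$.

We treat $x^*$ by duality. Duality replaces the lines $J$ by their complements and preserves $\Delta$ up to sign. A triple contains one of three disjoint pairs if and only if its complement does. So a condition of the first kind for $x^*$ also corresponds to three concurrent $2$-point lines of $B$.

There are at most two conditions, each indexed by a perfect matching of $B$. Covectors of the first kind are nonzero, and they are independent for different matchings. Otherwise, we would get a stress on $B$ together with the one or two points of concurrency, contrary to Proposition~\ref{prop:planar}. A covector of the second kind is nonzero modulo $\Omega_0$, and it determines its two lines and hence its matching. So a circuit in $\Omega$ consists of two conditions with the same matching, and these form a V\'amos set.
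\end{proof}

\subsection{Three components}

\begin{proposition}\label{prop:224}
If the components have sizes $(2,2,4)$, then $\zeta$ is a smooth point.
\end{proposition}

\begin{proof}
Let the components be $A=\{a,a'\}$, $B=\{b,b'\}$ and $C=\{i,j,k,l\}$. Set
\[
x_{AC}(i,b)=p(A+b+i),\qquad x_{CA}(i,b)=p(C-i+b),\qquad x_{AB}(ij)=p(A+i+j),
\]
and define $x_{BC},x_{CB},x_{BA}$ by exchanging $A$ and $B$. The other nonbases are $A\cup B$ and $C$. We have
\begin{align*}
x_{AC}(i,b)&\doteq x_{AC}(i,b')+x_{AB}(ij)\,x_{BC}(i,a),\\
x_{CA}(i,b)&\doteq x_{CA}(i,b')+x_{CB}(i,a)\,x_{BA}(jk),\\
x_{AB}(ij)&\doteq x_{AB}(ik)+x_{AC}(i,b)\,x_{CB}(l,a),\\
p(A\cup B)&\doteq x_{AC}(i,b)\,x_{BC}(j,a)+x_{AC}(j,b)\,x_{BC}(i,a),\\
p(C)&\doteq x_{CA}(i,b)\,x_{CB}(j,a)+x_{CA}(j,b)\,x_{CB}(i,a).
\end{align*}
So $x_{AC},x_{BC},x_{CA},x_{CB}$ are layered pencils with two layers, and $x_{AB},x_{BA}$ are octahedra. In the first two relations, $j$ and $k$ can be chosen to avoid any given antipodal pair. There are at most four conditions: $p(A\cup B)$, $p(C)$, and antipodal pairs $\beta_{AB}$, $\beta_{BA}$.

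The pair $\beta_{AB}$ defines an involution $\sigma$ of $C$ without fixed points. For $j\ne i,\sigma i$ and all $a,b$,
\[
|x_{AC}(i,b)\,x_{CB}(\sigma j,a)|=|x_{AB}(ij)|=|x_{AC}(j,b)\,x_{CB}(\sigma i,a)|.
\]
Thus $|x_{AC}(i,b)|$ and $|x_{CB}(\sigma i,a)|$ depend only on $i$ and are proportional. The covector comes from a smallest such $x_{AB}(ij)$, so it joins $\theta(x_{AC})$ and $\theta(x_{CB})$. By comparison, modulo $\Omega_0$ and this covector,
\[
\dl\big(x_{AC}(i)/x_{AC}(j)\big)=\dl\big(x_{CB}(\sigma i)/x_{CB}(\sigma j)\big)
\]
in the chosen layers, first for $j\neq\sigma i$ and hence for all $i,j$. Likewise $\beta_{BA}$, with involution $\sigma'$, joins $\theta(x_{BC})$ and $\theta(x_{CA})$. In the same way $p(A\cup B)$ joins $\theta(x_{AC})$ and $\theta(x_{BC})$, and $p(C)$ joins $\theta(x_{CA})$ and $\theta(x_{CB})$, with the identity in place of $\sigma$.

A circuit modulo $\Omega_0$ therefore consists of all four conditions, and $\theta(x_{AC})$ does not vanish modulo their covectors. In this quotient, $\dl(x_{AC}(i)/x_{AC}(j))$ is invariant under $\tau=\sigma'\sigma$. If $\sigma\ne\sigma'$, then $\tau$ is an involution without fixed points. Taking $i$ a smallest row and $j=\tau i$ shows that $\theta(x_{AC})$ vanishes, a contradiction. So $\sigma=\sigma'$, and the circuit is a V\'amos set.
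\end{proof}

\subsection{Four components}
Let the components be $A_i=\{i_0,i_1\}$, and let $\{i,j,k,l\}=[4]$ throughout. The bases are the transversals $s$. Write $s^k$ for the transversal that differs from $s$ only in $A_k$. The nonbases are $x_{ij}(s)=p((s\cup A_i)\setminus A_j)$ and $D_{ij}=p(A_i\cup A_j)$, and
\begin{align}
x_{ij}(s^k)&\doteq x_{ij}(s)+x_{ik}(s)\,x_{kj}(s),\label{eq:a}\\
D_{ij}&\doteq x_{ik}(s)\,x_{jl}(s)+x_{il}(s)\,x_{jk}(s),\label{eq:b}\\
D_{ik}D_{il}&\doteq x_{ij}(s)\,x_{ij}(s^{kl})+x_{ij}(s^k)\,x_{ij}(s^l).\label{eq:c}
\end{align}
We call an ordered pair $ij$ an \emph{arrow}. Its four nonbases $x_{ij}(s)$ form a square, to which we apply \S\ref{sec:squares}. The elements of $s$ in $A_i$ and $A_j$ can be chosen so that both factors in \eqref{eq:a} are reached. Let $u_{ij}$ be the resulting variable.

If the square gives a condition, call it $\beta_{ij}$. It is \emph{parallel} if its members contain $\{k_0,l_0\}$ and $\{k_1,l_1\}$. If $D_{ij}$ is not steady, it is a condition $\alpha_{ij}$. By \eqref{eq:c}, if $\beta_{ij}$ occurs, then $D_{ik}$ and $D_{il}$ are steady.

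Let $m_{ij}=\max|x_{ij}(s)|=\max\|x_{ij}(s)\|$, which is less than $1$. Equation~\eqref{eq:a}, with the element of $A_l$ replaced by a general $\CC$-linear combination of $l_0$ and $l_1$, gives $m_{ij}\ge m_{ik}m_{kj}$. Call the triple $ikj$ \emph{tight} if equality holds. If $ijk$ is tight, then $jik$ and $ikj$ are not.

Say that $x_{ij}$ is \emph{constant in direction $k$} if $\|x_{ik}(s)x_{kj}(s)\|<|x_{ij}(s)|$ for all $s$. The arrow $ij$ is \emph{primitive} if neither $ikj$ nor $ilj$ is tight. Then $x_{ij}$ is constant in both directions, $\beta_{ij}$ does not occur, and $\dl x_{ij}(s)\equiv\delta u_{ij}$ for all $s$.

A tight triple $ijk$ is \emph{bent} if $ij$ and $jk$ are primitive and $x_{ik}$ is constant in direction $l$. Then $\beta_{ik}$ does not occur, and $ilk$ is not bent. We set
\[
\theta_{ijk}=\dl\big(x_{ik}(s^j)/x_{ik}(s)\big),\qquad j_0\in s.
\]
By \eqref{eq:a}, this is congruent to a nonzero multiple of $\delta u_{ik}$ plus a combination of $\delta u_{ij}$ and $\delta u_{jk}$.

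\begin{lemma}\label{lem:types}
Modulo $\Omega_0$, every covector has one of the following types.
\begin{enumerate}
\item It is $\delta u_{ik}-\delta u_{il}-\delta u_{jk}+\delta u_{jl}$ for $\alpha_{ij}$, or $\delta u_{ik}+\delta u_{kj}-\delta u_{il}-\delta u_{lj}$ for $\beta_{ij}$, and the four arrows are primitive.
\item It joins two bent triples. Up to relabeling, it is $\theta_{ijk}-\theta_{ijl}$ or $\theta_{ilk}-\theta_{jlk}$ for $\alpha_{ij}$, and $\theta_{ilk}\pm\theta_{lkj}$ for $\beta_{ij}$. The sign is $+$ exactly when $\beta_{ij}$ is parallel.
\item It involves a variable that occurs in no other covector.
\end{enumerate}
No covector involves an inner coordinate.
\end{lemma}

\begin{proof}
Suppose $\alpha_{ij}$ occurs. The four arrows in \eqref{eq:b} carry no $\beta$, and the two terms have equal absolute values for every $s$. So $m_{ik}m_{jl}=m_{il}m_{jk}$. Hence $ijk$ is tight if and only if $ijl$ is, and $ilk$ is tight if and only if $jlk$ is. The same holds after exchanging $i$ with $j$, or $k$ with $l$. Using these exchanges, we may assume that $jl$ is primitive.

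By the equality of the two terms, $x_{il}$ is constant in direction $k$ and $x_{jk}$ is constant in direction $i$, because $x_{jl}$ is. Likewise $x_{ik}$ is constant in direction $l$ if $jk$ is primitive, and in direction $j$ if $il$ is primitive. There are four cases.
\begin{itemize}
\item[-] If neither $ijl$ nor $jlk$ is tight, all four arrows are primitive.
\item[-] If only $ijl$ is tight, then $ijk$ and $ijl$ are bent. Compare \eqref{eq:b} at $s$ and $s^j$.
\item[-] If only $jlk$ is tight, then $ilk$ and $jlk$ are bent. Compare \eqref{eq:b} at $s$ and $s^l$.
\item[-] If both are tight, then both are bent. Taking $s$ with $x_{ik}(s)$ the coordinate shows that the covector involves $\delta u_{ik}$.
\end{itemize}
In the last case $ik$ is neither primitive nor the arrow of a bent triple, and it cannot play the same role for $\alpha_{il}$. Together with the next paragraph, this gives type (3).

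Suppose $\beta_{ij}$ occurs. At each of the two larger vertices,
\[
|x_{ij}(s)|=|x_{ik}(s)x_{kj}(s)|=|x_{il}(s)x_{lj}(s)|,
\]
whatever the elements of $s$ in $A_i$ and $A_j$. So $ikj$ and $ilj$ are tight, and $ilk$ is tight if and only if $lkj$ is. Either $ik,kj,il,lj$ are all primitive, or we may assume that $ilk$ and $lkj$ are tight. In the second case $il,lk,kj$ are primitive. Also $\|x_{ij}(s)\|$ is less than both $|x_{ik}(s)|$ and $|x_{lj}(s)|$. Hence $x_{ik}$ is constant in direction $j$ and $x_{lj}$ in direction $i$, so both triples are bent. Comparing the two larger vertices gives $\theta_{ilk}\pm\theta_{lkj}$ with the stated sign.

None of the arrows appearing in these covectors carries a $\beta$, which proves the last claim.
\end{proof}

\begin{lemma}\label{lem:list}
Modulo $\Omega_0$, a circuit of covectors consists of all six $\alpha_{ij}$, or has one of the forms
\begin{equation}\label{eq:list}
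\{\alpha_{ij},\alpha_{kl},\beta_{ij},\beta_{ji}\},\qquad
\{\beta_{ij},\beta_{ji},\beta_{kl},\beta_{lk}\},\qquad
\{\beta_{ij},\beta_{jk},\beta_{kl},\beta_{li}\}.
\end{equation}
It has an even number of parallel conditions.
\end{lemma}

\begin{proof}
The $\theta_{ijk}$ and the $\delta u_{ij}$ of primitive arrows are independent. So a circuit is entirely of type (1) or entirely of type (2).

\emph{Type (2).} The possible neighbors of a bent triple $ijk$ are $ijl$, $jkl$, $ljk$ and $lij$. The first two exclude each other, because they disagree on whether $jl$ is primitive, and similarly for the last two. So a circuit is a cycle with an even number of parallel conditions. A cycle with no $\beta$ has a constant middle index, and it is the hexagon of all six $\alpha_{ij}$.

Otherwise, suppose $\beta_{14}$ joins $123$ and $234$. Then $13,24,14$ are not primitive. The other neighbor of $234$ is $341$ or $231$, and that of $123$ is $412$ or $423$. If $341$ occurs, then $21$ and $31$ are not primitive. The triple $342$ would have no further neighbor, so the cycle continues to $412$ and must then close at $123$. This gives the third form, and the case of $412$ is symmetric. In the remaining case $43$ is not primitive, so the other neighbor of $231$ is $423$. This gives the first form.

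\emph{Type (1).} Each arrow occurs in exactly two of the six possible $\alpha$'s, and it follows that a circuit with no $\beta$ consists of all six. Suppose the circuit contains $\beta_{12}$. Then $12$ is not primitive, while $13,14,32,42$ are.

Assume first that it lies in $\{\alpha_{12},\alpha_{34},\beta_{12},\beta_{21},\beta_{34},\beta_{43}\}$. Write the covectors as in Lemma~\ref{lem:types}, with $i<j$ for $\alpha_{ij}$ and with $k<l$. Their relations are spanned by
\[
\alpha_{12}-\alpha_{34}=\beta_{12}-\beta_{21}=\beta_{43}-\beta_{34},
\]
as the coefficients of $13,14,31,32$ show. This gives the first two forms.

The only other possible members are $\alpha_{23},\beta_{24},\beta_{31}$, which involve the arrow $34$, and $\alpha_{24},\beta_{23},\beta_{41}$, which involve $43$. By symmetry, assume that $34$ occurs. It must occur at least twice. Since $\alpha_{23}$ needs $24$ and $31$ to be primitive, the circuit contains $\beta_{24}$ and $\beta_{31}$. The only further covectors that avoid $12,24,31$ are $\beta_{43}$ and $\alpha_{24}$. The latter is excluded, since $43$ would occur only once. So the circuit is $\{\beta_{12},\beta_{24},\beta_{43},\beta_{31}\}$, which has the third form.

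All these relations have coefficients $\pm1$. To check the parity, rescale so that $i_1=i_0+\sum_{j\ne i}z_{ij}\,j_0$ at $q$. For $\alpha_{ij}$ we have $z_{ik}z_{jl}\approx z_{il}z_{jk}$. For $\beta_{ij}$, up to signs and smaller terms, the vertices of the square are
\[
z_{ij},\qquad z_{ij}-z_{ik}z_{kj},\qquad z_{ij}-z_{il}z_{lj},\qquad z_{ij}-z_{ik}z_{kj}-z_{il}z_{lj}.
\]
So $z_{ik}z_{kj}/(z_{il}z_{lj})\approx-1$ if $\beta_{ij}$ is parallel, and $\approx1$ otherwise. A relation among the covectors is also a multiplicative relation among these ratios, so the number of signs $-1$ is even.
\end{proof}

\begin{proposition}\label{prop:2222}
If the components have sizes $(2,2,2,2)$, then $\zeta$ is a smooth point.
\end{proposition}

\begin{proof}
We check that the circuits of Lemma~\ref{lem:list} are incidence sets. The six $D_{ij}$ form a V\'amos set. So does the first form in \eqref{eq:list}, because by parity $\beta_{ij}$ and $\beta_{ji}$ use the same matching between $A_k$ and $A_l$.

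In the second form, $\beta_{ij},\beta_{ji}$ use the same matching if and only if $\beta_{kl},\beta_{lk}$ do. If they do, we get four complementary pairs whose Fano points sum to zero. If not, the graph consists of two $4$-cycles. In the third form, relabeling one $A_i$ changes the matchings of two consecutive conditions, so we may assume that all four are parallel. The graph then consists of two $4$-cycles. In each case Lemma~\ref{lem:recognize} gives a M\"obius set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \S\ref{sec:local}, it suffices to show that every $\zeta$ is a smooth point. This is Propositions~\ref{prop:39connected} and~\ref{prop:333} for $(3,9)$, and Propositions~\ref{prop:8}--\ref{prop:224} and~\ref{prop:2222} for $(4,8)$.
\end{proof}

\section{Compactifications of $X(3,9)$ and $X(4,8)$}

We use two general results. If $Y^\circ$ is a sch\"on subvariety of a torus $T$ and $\Sigma$ is any fan with support $\Trop Y^\circ$, then the closure $Y$ in the toric variety of $\Sigma$ is complete, and the multiplication map from $Y\times T$ to this toric variety is smooth and surjective \cite[Theorem~1.5]{LQ}. The log canonical bundle of such a compactification is globally generated \cite[Theorem~1.4]{Tevelev}.

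\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Each initial degeneration of $\Gr^\circ(d,n)$ is the product of $H$ with the corresponding initial degeneration of $X(d,n)$. So $X(d,n)$ is sch\"on by Theorem~\ref{thm:main}. For a unimodular fan, the toric variety is smooth with simple normal crossings boundary, and these properties pass to $Y$ through the multiplication map \cite[Proposition~7.1]{CoreySpinor}. The divisor $K_Y+\partial Y$ is globally generated, and it is big because $X(d,n)$ is log minimal \cite{KT}. Its multiples therefore define a log crepant birational morphism onto the log canonical model.
\end{proof}

\end{document}
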